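\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\Delta}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vt}{v_{\mathrm{triv}}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\CPSH}{CPSH}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
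\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{qst}[prop]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[Monge--Amp\`ere potentials and the comparison property]{Non-Archimedean Monge--Amp\`ere potentials and the comparison property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every smooth polarized variety of dimension at least two over $\C(\!(\varpi)\!)$, we construct a measure, with smooth positive density on a union of open faces of a dual complex, whose Monge--Amp\`ere potential fails Yang Li's comparison property on all snc models. In particular, a question of Burgos Gil and Sombra on invariance under retraction has a positive answer only for curves. The obstruction comes from the torsion multisections of an elliptic modular surface. In dimension at least three, we also show that every polarized complex variety carries a finite set of divisorial valuations whose Green's function has Zariski dense center. For $\P^3$, this answers a question of Boucksom and Jonsson.
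\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over $K=\C(\!(\varpi)\!)$, and $\om$ a semipositive closed $(1,1)$-form on $X^\an$ with ample class. The non-Archimedean Calabi--Yau theorem of Boucksom, Favre and Jonsson~\cite{BFJ15,BGJKM} solves the equation
\begin{equation}
\MA(\p)=\mu\tag{MA}
\end{equation}
for any probability measure $\mu$ supported in the dual complex $\D_\cY\subset X^\an$ of an snc model $\cY$. The solution is a continuous $\om$-psh function, unique up to a constant, which we call the \emph{potential} of $\mu$.

The operator $\MA$ is defined through intersection numbers. To read (MA) as a differential equation, one needs $\p$ to factor through the retraction $p_\cY\colon X^\an\to\D_\cY$. When it does so over an open $n$-dimensional face, (MA) becomes a real Monge--Amp\`ere equation there, by a theorem of Vilsmeier~\cite{Vil}. This has led to three notions of regularity.
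\begin{itemize}
\item The potential is \emph{invariant under retraction} if $\p=\p\circ p_\cY$ for some snc model $\cY$.
\item It has the \emph{comparison property} on $\cY$ if it is constant on $p_\cY^{-1}(w)$ for each point $w$ of the support of $\mu$ that lies in an open $n$-dimensional face of $\D_\cY$.
\item It has the \emph{weak comparison property} if the same holds for all $w$ in an open set of full measure.
\end{itemize}
For the Lebesgue measure on the essential skeleton of a maximally degenerate Calabi--Yau variety, Yang Li showed that the comparison property implies the metric SYZ conjecture~\cite{Li23}. The weak version turns out to suffice. Li recently established it, for absolutely continuous measures on such a skeleton~\cite{Li26}, from the valuative independence theorem of Blum and Liu~\cite{BL}.

Burgos Gil and Sombra asked whether all potentials are invariant under retraction~\cite[Appendix~A, Question~2]{GJKM}. This is true for curves~\cite{Thu}. Boucksom and Jonsson~\cite{BJ} found counterexamples in dimension three, with atomic measures. Their work leaves open the case of surfaces, and the possibility that the comparison property holds as soon as $\mu$ has a smooth density on the open faces. Our main result settles both points, on an arbitrary variety.

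\begin{thmA}
Let $(X,\om)$ be as above, with $n\ge2$. There is a union $\La$ of $n$-dimensional faces of a dual complex, and there are probability measures $\mu_1,\mu_2$ on $\La$, with potentials $\p_1,\p_2$, such that the following holds for every snc model $\cY$ with $\La\subset\D_\cY$:
\begin{itemize}
\item[(i)] $\mu_1$ is absolutely continuous, with smooth and strictly positive density on the open faces of $\La$, but $\p_1$ does not have the comparison property on $\cY$;
\item[(ii)] $\p_2$ does not factor through $p_\cY$ over any nonempty open subset of $\La$.
\end{itemize}
In particular, neither $\p_1$ nor $\p_2$ is invariant under retraction.
\end{thmA}

The theorem makes no claim about the Calabi--Yau measure itself. We also do not control the density of $\mu_1$ near the boundary of the faces, beyond its integrability, and we do not assert that the weak comparison property fails for $\mu_1$. Negative results of a different kind, concerning the solvability of tropical Monge--Amp\`ere equations, can be found in~\cite{AH,APW}.

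From dimension three on, invariance under retraction already fails for measures supported at finitely many divisorial points.

\begin{thmB}
Let $(X,\om)$ be as above, with $n\ge3$. There is a probability measure supported in a finite set of divisorial points whose potential is not invariant under retraction.
\end{thmB}

This is deduced from a statement over the trivially valued field $\C$. Given a polarized complex manifold $(Y,L)$ and a finite set $\Sigma$ of divisorial valuations, the \emph{Green's function} $\f_\Sigma$ is the largest $L$-psh function that is nonpositive on $\Sigma$. Its \emph{center} is the union of the centers on $Y$ of the valuations at which $\f_\Sigma<\sup\f_\Sigma$.

\begin{thmC}
Let $Y$ be a smooth complex projective variety of dimension at least three, and $L$ an ample line bundle on $Y$. There is a finite set $\Sigma$ of divisorial valuations such that the center of $\f_\Sigma$ is Zariski dense.
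\end{thmC}

The examples with dense center in~\cite{BJ} require either an irrational class or irrational multiples of divisorial valuations. For $(\P^3,\cO(1))$, Theorem~C answers the question that closes~\cite[\S7]{BJ}. The bound on the dimension is sharp, since these Green's functions are $\R$-PL on surfaces~\cite[\S6.3]{BJ}.

\smallskip
We now outline the proof of Theorem~A. The Hesse pencil of plane cubics has four singular members, with twelve nodes in all. For each prime $\ell\ge5$, the points of order $\ell$ on the smooth members sweep out a curve $C_\ell$. After finitely many toric blowups over the nodes, $C_\ell$ has negative self-intersection and misses all the other $C_{\ell'}$. An infinite sum $\sum\e_\ell C_\ell$ is therefore forced upon us by its vanishing orders along \emph{monomial} valuations alone.

We place this configuration in the exceptional divisor over a closed point of a model of $X$. It prescribes a tangent cone at the corresponding vertex of a dual complex. Any psh function with this tangent cone fails to factor through the retraction along infinitely many walls, and a single model can remove only finitely many of them. We then realize the tangent cone by a potential with smooth density, using a penalized equation in the spirit of Berman's approximation of envelopes~\cite{Ber}. The delicate point is that no mass concentrates at the vertex, and here the curves $C_\ell$ are used a second time. Infinite towers of toric blowups of elliptic modular surfaces were studied by Burgos Gil, Kramer and K\"uhn~\cite{BKK}, in connection with Jacobi forms.

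For Theorem~C we follow Lesieutre~\cite{Les}, who obtained non-closed diminished base loci from eigenvectors of Cremona transformations. We use points on a cuspidal cubic, as in~\cite{Har,McM}, and an eigenvector defined over a real quadratic field. As in Cutkosky's examples~\cite{Cut}, such a class lies on a rational line.

\subsection*{Structure of the paper}
The results we rely on are collected in~\S\ref{sec:prelim}. In~\S\ref{sec:hom} we relate psh functions near a closed point of a model to homogeneous polynomials. The torsion curves are studied in~\S\ref{sec:hesse}, and Theorem~A is proved in~\S\ref{sec:comp}. Theorems~C and~B are proved in~\S\ref{sec:green} and~\S\ref{sec:finite}, respectively.

\subsection*{Notation and conventions}
Valuations are written additively, and models are normal and projective over $\C[\![\varpi]\!]$. For a vertical ideal $\fa$ on a model, $\log|\fa|$ is the function $w\mapsto-w(\fa)$ on $X^\an$. We abbreviate `pseudoeffective' to \emph{psef}.

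\section{Preliminaries}\label{sec:prelim}

\subsection{Models and retractions}
We use the terminology of~\cite{BFJ16} and~\cite[\S8]{BJ}. If an snc model $\cY'$ dominates an snc model $\cY$, then $\D_\cY\subset\D_{\cY'}$ and $p_\cY=p_\cY\circ p_{\cY'}$.

\begin{lem}\label{lem:retr}
Let $\cX',\cY$ be snc models, and $\tau$ an open $n$-dimensional face of $\D_{\cX'}$ contained in $\D_\cY$. Outside a finite union of hyperplanes, each $w\in\tau$ lies in an open $n$-dimensional face of $\D_\cY$, and $p_\cY=p_{\cX'}$ on a neighborhood of $w$ in $X^\an$.
\end{lem}
\begin{proof}
Let $\cY'$ be an snc model dominating both. The inclusions of $\tau$ into $\D_\cY$ and $\D_{\cY'}$ are injective and piecewise affine. Outside finitely many hyperplanes, $w$ thus lies in an open $n$-dimensional face of each complex. Then $\tau$ is a neighborhood of $w$ in $\D_{\cY'}$, and the three retractions agree on $p_{\cY'}^{-1}(\tau)$.
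\end{proof}

There is an snc model $\cX$, and a PL function $\f_0$ determined on $\cX$, such that $\om+dd^c\f_0$ is given by an ample class on $\cX$, see~\cite[\S5]{BFJ16}. Replacing $\om$ by this form changes all potentials by $\f_0$, which is constant on the fibers of $p_{\cX'}$ whenever $\cX'$ dominates $\cX$. The points that we compare below always lie in such a fiber. From now on we may thus assume that \emph{$\om$ is given by an ample class on the snc model $\cX$}.

\subsection{Psh functions and Monge--Amp\`ere measures}
The set $\CPSH(\om)$ of continuous $\om$-psh functions is convex, and stable under finite maxima and uniform limits. The operator $\MA$, normalized to produce probability measures, is continuous under uniform convergence. We shall use the following facts from~\cite{BFJ16,BFJ15,BGJKM}; see also~\cite[\S8]{BJ}. Below, $u,u',u_j,g,g'$ belong to $\CPSH(\om)$.

\begin{itemize}
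\item[(P1)] Each $u$ is a uniform limit of functions $m^{-1}\log|\fa|$, with $\fa$ a vertical fractional ideal on $\cX$. It attains its maximum at a vertex of $\D_\cX$.
\item[(P2)] On a given face of a dual complex, all $u$ are Lipschitz with a common constant.
\item[(P3)] For any convex combination we have $\MA(\sum t_ju_j)\ge\sum t_j^n\MA(u_j)$. Further,
\[
\Big|\int(g-g')\,(\MA(u)-\MA(u'))\Big|\le2n\sup|u-u'|.
\]
These follow from multilinearity and integration by parts.
\item[(P4)] We have $\MA(\max\{u,u'\})=\MA(u)$ on $\{u>u'\}$, and
\[
\int_{\{u<u'\}}\MA(u')\le\int_{\{u<u'\}}\MA(u).
\]
\item[(P5)] Each probability measure $\mu$ on a dual complex has a potential $\p$, unique up to a constant. If $u\le\p$ on the support of $\mu$, then $u\le\p$ on $X^\an$.
\item[(P6)] Let $\Sigma$ be a nonempty finite set of divisorial points, and $a\colon\Sigma\to\R$. Then $\sup\{u\mid u|_\Sigma\le a\}$ lies in $\CPSH(\om)$, and its Monge--Amp\`ere measure is supported in $\Sigma$.
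\end{itemize}

\begin{lem}\label{lem:cpt}
Let $\La$ be a union of closed faces of a dual complex, and $(\p_j)$ a sequence of potentials of measures on $\La$ that is bounded at some point of $\La$. If $\La$ is connected, then a subsequence converges uniformly on $X^\an$.
\end{lem}
\begin{proof}
A subsequence converges uniformly on $\La$ by (P2), and hence on $X^\an$ by (P5).
\end{proof}

In particular, a suitably normalized potential depends continuously on the measure.

\subsection{Base loci and Green's functions}\label{sec:base}
Let $\alpha$ be a psef class on a smooth complex projective variety. Its diminished base locus $\B_-(\alpha)$ contains every curve on which $\alpha$ is negative, and is not Zariski dense if $\alpha$ is big. If $G_j$ are effective $\R$-divisors with $[G_j]\to\alpha$, and $\ord_p(G_j)\to0$ for a closed point $p$, then $p\notin\B_-(\alpha)$; see~\cite{ELMNP} and~\cite[\S4]{BJ}.

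Let $\pi\colon Y'\to Y$ be a smooth birational model of $(Y,L)$, and $D=\sum c_iD_i$ a nonzero effective $\Q$-divisor on $Y'$. Set $\Sigma_D:=\{c_i^{-1}\ord_{D_i}\}$, and let $\la_1$ be the largest real number such that $\pi^\star L-\la_1D$ is psef. By~\cite[\S6.2]{BJ}, the center of $\f_{\Sigma_D}$ is Zariski dense if and only if $\B_-(\pi^\star L-\la_1D)$ is.

\section{Homogeneous valuations at a closed point}\label{sec:hom}

Fix a closed point $x\in\cX_0$ lying on only one component of $\cX_0$, with maximal ideal $\fm$. Choose formal coordinates such that
\[
\widehat\cO_{\cX,x}=\C[\![z_0,\dots,z_n]\!],\qquad\varpi=z_0^b.
\]
An $\fm$-primary ideal of this ring will be viewed as a vertical ideal on $\cX$. The exceptional divisor of the blowup of $x$ is $E=\P^n$.

\subsection{Primary ideals}
\begin{lem}\label{lem:ideal}
There is $c>0$ such that $\frac cN\log|\fa|$ is $\om$-psh for all $N\ge1$ and all ideals $\fa\supset\fm^N$.
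\end{lem}
\begin{proof}
As $\om$ is ample, $c\log|\fm|$ is $\om$-psh for some $c>0$. Take a model on which $\fa=\cO(-A)$ and $\fm=\cO(-Z)$. The class $\om-\frac cNA$ is nonnegative on curves contracted to $x$, since $-A$ is nef over $\cX$. It also equals $(\om-cZ)+\frac cN(NZ-A)$, where $NZ-A$ is effective and supported over $x$. Hence it is nonnegative on the other vertical curves.
\end{proof}

\subsection{Restriction to homogeneous valuations}
Let $v$ be a valuation on $\P^n$, trivial on $\C$. For a homogeneous polynomial $f$, we denote by $v(f)\ge0$ its value as a section of $\cO(\deg f)$. This extends additively to homogeneous elements of $R:=\C[z_0^{\pm1},z_1,\dots,z_n]$. The formula
\[
\tilde v\Big(\sum_kf_k\Big):=\min_k\{k+v(f_k)\},\qquad\deg f_k=k,
\]
defines a valuation centered at $x$, with $\tilde v(\fm)=1$ and $\tilde v(\varpi)=b(1+v(z_0))$. We set
\[
\iota(v):=\tilde v/\tilde v(\varpi)\in X^\an,\qquad u^\flat(v):=\tilde v(\varpi)\,u(\iota(v))
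\]
for any function $u$ on $X^\an$. Thus $(\log|\fa|)^\flat(v)=-\tilde v(\fa)$. The map $\iota$ is continuous, and sends the trivial valuation $\vt$ to the divisorial point $w_E$ attached to $E$. If $v$ is divisorial, then $\iota(v)$ has rational values and residue field of transcendence degree $n$ over $\C$, so it is divisorial too.

\begin{lem}\label{lem:approx}
Given $u\in\CPSH(\om)$ and $\delta>0$, there are $m\ge1$ and finitely many nonzero homogeneous $f_i\in R$ such that, for all $v$,
\[
\big|u^\flat(v)+m^{-1}\min_i\{\deg f_i+v(f_i)\}\big|\le\delta(1+v(z_0)).
\]
If $u\le0$, the $f_i$ can be taken to be polynomials.
\end{lem}
\begin{proof}
By (P1), $u$ is uniformly close to $m^{-1}\log|\varpi^{-N}\fa|$ for a vertical ideal $\fa\subset\cO_\cX$. If $u\le0$, we may take the approximation to be nonpositive, and then $N=0$. The homogeneous components of the elements of $\fa\cdot\widehat\cO_{\cX,x}$ generate an ideal of $\C[z_0,\dots,z_n]$. Take homogeneous generators of it, and divide them by $z_0^{bN}$.
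\end{proof}

As a consequence, $u^\flat$ is convex on any cone of monomial valuations on which $v\mapsto v(z_0)$ is linear.

\begin{lem}\label{lem:extract}
Let $u\in\CPSH(\om)$, and let $v_0$ be a valuation with $v_0(z_0)=0$ and $u^\flat(v_0)\ge u^\flat(\vt)$, for instance $v_0=\vt$. There is a sequence of pairs $(m,f)$, with $m\ge1$ and $f\in R$ nonzero homogeneous, along which
\[
\frac{\deg f}m\to-u^\flat(\vt),\qquad\frac{v_0(f)}m\to0,\qquad\liminf\frac{v(f)}m\ge u^\flat(\vt)-u^\flat(v)
\]
for every $v$. If $u\le0$, the $f$ can be taken to be polynomials.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:approx} with $\delta\to0$, and let $f$ achieve the minimum at $v_0$. Then $(\deg f+v_0(f))/m\le-u^\flat(\vt)+\delta$ and $v_0(f)\ge0$, while $\deg f/m\ge-u^\flat(\vt)-\delta$. This gives the two limits. The last inequality follows from the estimate at $v$.
\end{proof}

\section{Torsion curves of the Hesse pencil}\label{sec:hesse}

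\subsection{Negativity}
The Hesse pencil has four singular members, each of them a triangle, see~\cite{AD}. We refer to their sides and vertices as the twelve \emph{lines} and the twelve \emph{nodes}. Each node lies on exactly two lines. Blowing up the nine base points gives an elliptic surface $S\to\P^1$ with four fibers of type $I_3$. With one exceptional curve as the origin, the nine exceptional curves are the $3$-torsion sections.

In what follows, $\ell$ and $\ell'$ denote primes $\ge5$. Let $C_\ell\subset S$ be the closure of the set of points of order $\ell$ in the smooth fibers. On the smooth locus of $S\to\P^1$, the kernel of multiplication by any positive integer is \'etale over $\P^1$. Away from the nodes, the curves $C_\ell$ are therefore smooth, transverse to the fibers, pairwise disjoint, and disjoint from the nine sections. We may thus view $C_\ell$ as a plane curve $\{f_\ell=0\}$, of degree $d_\ell=(\ell^2-1)/3$.

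We recall Kodaira's description of a fiber of type $I_3$~\cite{Kod}. For a suitable coordinate $t$ on the base, the nearby fibers are the groups $\C^\times/t^{3\Z}$, with coordinate $\zeta$. At the three nodes, indexed by $j=0,1,2$, we have local coordinates $y_1=\zeta/t^j$ and $y_2=t^{j+1}/\zeta$. The $\ell$-torsion is given by $\zeta^\ell\in t^{3\Z}$. Hence the branches of $C_\ell$ at the $j$-th node are
\begin{equation}\label{equ:branch}
y_1^{\ell-a}=y_2^a,\qquad0<a<\ell,\quad a\equiv-j\ell\pmod3.
\end{equation}
In particular, $C_\ell$ passes through all the nodes.

Let $P_\ell\to\P^2$ be a sequence of toric blowups over the nodes that extracts the monomial valuations with weights $(a,\ell-a)$ occurring in~\eqref{equ:branch}. The \emph{boundary} of $P_\ell$ is the preimage of the twelve lines. We write $H$ for the pullback of $\cO(1)$, and use the same notation for a curve and its strict transform.

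\begin{prop}\label{prop:neg}
On $P_\ell$, the curve $C_\ell$ is smooth, transverse to the boundary, and disjoint from $C_{\ell'}$ for all $\ell'\ne\ell$. Each component $C$ of $C_\ell$ satisfies $C^2=-3\,H\cdot C$. In particular, $C_\ell+3H$ is nef.
\end{prop}
\begin{proof}
The branch~\eqref{equ:branch} becomes smooth, and meets the divisor with weights $(a,\ell-a)$ transversally, at a smooth point of the boundary. Distinct pairs $(a,\ell)$ give distinct slopes $a/\ell$. This proves the first assertion.

We compute $C^2$ after blowing up the nine base points, which $C$ avoids. Let $F$ be the class of a fiber and $B$ the reduced union of the singular fibers. On $S$ we have $K_S+B\sim-F+4F=3F$, and toric blowups preserve this relation. The map $C\to\P^1$ has degree $e=3\,H\cdot C$, and is \'etale outside the four singular fibers. Adjunction and the Hurwitz formula give
\[
3e+C^2=2g(C)-2+\#(C\cap B)=2e.\qedhere
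\]
\end{proof}

Fix $\e_\ell>0$ such that $k_0:=\sum_\ell\e_\ell d_\ell\le c/2$, with $c$ as in Lemma~\ref{lem:ideal}, and set
\[
h(v):=\sum_\ell\e_\ell\,v(f_\ell).
\]
On $P_\ell$, consider the numerical class
\[
T_\ell:=k_0H-\sum_Dh(\ord_D)D=\sum_{\ell'}\e_{\ell'}[C_{\ell'}],
\]
where $D$ runs over the boundary components. For each component $C$ of $C_\ell$, Proposition~\ref{prop:neg} yields
\begin{equation}\label{equ:T}
T_\ell\cdot C<0,\qquad T_\ell\cdot(C_\ell+3H)\le3k_0.
\end{equation}

\subsection{Twelve faces}\label{sec:faces}
Place the Hesse pencil in the plane $\{z_3=\dots=z_n=0\}$ of $E=\P^n$, in such a way that $z_0=0$ is one of the twelve lines. Let $\Phi$ be the product of $z_3\cdots z_n$ with the twelve linear forms in $z_0,z_1,z_2$ that define the lines. At each node exactly $n$ factors of $\Phi$ vanish, and they provide affine coordinates $y_1,\dots,y_n$. Let $\Pi$ be the union of the twelve corresponding cones of monomial valuations, and set
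\[
r(v):=v(\Phi),\qquad\La:=\iota(\{v\in\Pi\mid r(v)\le1\}),\qquad\fb:=(\Phi)+\fm^{\deg\Phi+1}.
\]
On each cone we have $r(v)=\sum_iv(y_i)$.

\begin{lem}
The set $\La$ is a union of twelve $n$-dimensional faces, with common vertex $w_E$, of the dual complex of an snc model $\cX'$ dominating $\cX$.
\end{lem}
\begin{proof}
On the blowup of $x$ we have formal coordinates $(e,y_1,\dots,y_n)$ at a node, with $E=\{e=0\}$. For $v$ in the corresponding cone, $\tilde v$ is monomial with weights $(1,v(y_1),\dots,v(y_n))$. Locally, $\fb$ is a power of $e$ times $(e,y_1\cdots y_n)$. Its blowup has a regular chart with coordinates $e'=e/(y_1\cdots y_n)$ and $y_1,\dots,y_n$, in which the special fiber is supported on the union of the coordinate hyperplanes. The valuations $\tilde v$ with $r(v)\le1$ are, up to scaling, the monomial valuations in this chart, with $\tilde v(e')=1-r(v)$. Now take a resolution that is an isomorphism near the origins of these twelve charts~\cite{Tem}.
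\end{proof}

We identify $\La$ with $\Pi\cap\{r\le1\}$, and write $\La^\circ$ for the union of the twelve open faces. On each face this identification is a projective transformation, so it preserves smooth densities and Lipschitz functions.

A valuation $v$ on the plane extends to $\P^n$ by the formula $v(\sum_\alpha f_\alpha z'^\alpha):=\min_\alpha v(f_\alpha)$, where $z'=(z_3,\dots,z_n)$. In this way $\ord_D\in\Pi$ for every boundary component $D$ of $P_\ell$. Substituting general linear forms in $z_0,z_1,z_2$ for $z'$ in a homogeneous $f\in R$ preserves the degree, and the values of any finite number of such valuations. When only these valuations matter, we may thus assume that the elements $f$ of Lemma~\ref{lem:extract} depend on $z_0,z_1,z_2$ alone. Their divisors on $P_\ell$ are then effective away from the boundary.

\section{The comparison property}\label{sec:comp}

By Lemma~\ref{lem:ideal}, the uniformly convergent series
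\[
\f:=\sum_\ell\e_\ell\log\big|(f_\ell)+\fm^{2d_\ell}\big|
\]
lies in $\CPSH(\om)$. Since $v(f_\ell)\le d_\ell$ for $v\in\La$, we have
\begin{equation}\label{equ:phi}
\f^\flat=-k_0-h\quad\text{on }\La.
\end{equation}
In particular, $\f^\flat$ is affine along each ray of $\La$ issuing from $w_E$.

\begin{defi}
We say that $\p\in\CPSH(\om)$ is \emph{tangent to $\f$} if $\p-\f=o(r)$ on $\La$ as $r\to0$.
\end{defi}

\subsection{Walls}
The tangency condition only involves $\La$, but it constrains $\p$ away from the dual complex.

\begin{prop}\label{prop:dip}
If $\p$ is tangent to $\f$, then $\p^\flat(\ord_C)<\p^\flat(\vt)$ for every $\ell$ and every component $C$ of $C_\ell$.
\end{prop}
\begin{proof}
Suppose not, and apply Lemma~\ref{lem:extract} with $v_0=\ord_C$. Then $\deg f/m\to k_0$ and $\ord_C(f)/m\to0$. For a boundary component $D$ of $P_\ell$, take $v=t\ord_D$ in the lemma and let $t\to0$. By~\eqref{equ:phi} and tangency, we get $\liminf\ord_D(f)/m\ge h(\ord_D)$.

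The divisor $\dv(f)-\sum_D\ord_D(f)D-\ord_C(f)C$ on $P_\ell$ is effective and does not contain $C$, so its degree on $C$ is nonnegative. As $D\cdot C\ge0$, we obtain $T_\ell\cdot C\ge0$ in the limit. This contradicts~\eqref{equ:T}.
\end{proof}

Each branch~\eqref{equ:branch} at a node defines a \emph{wall}
\[
W=\{(\ell-a)\,v(y_1)=a\,v(y_2)\}
\]
in the corresponding face of $\La$. The walls are pairwise distinct, and their union is dense in $\La$, even after finitely many of them are discarded.

Suppose the branch lies on the component $C$ of $C_\ell$, and meets the boundary component $D\subset P_\ell$ at the point $\xi$. Any $v\in W$ is monomial with respect to $D$, $C$ and $y_3,\dots,y_n$ at $\xi$, with weight zero on $C$. Let $v^\gamma$ be the valuation obtained by raising this weight to $\gamma\ge0$. The valuations $v$ and $v^\gamma$ agree on $z_0$ and on $y_1,\dots,y_n$. Hence
\begin{equation}\label{equ:fiber}
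p_{\cX'}(\iota(v^\gamma))=\iota(v)\quad\text{for }v\in W\cap\La^\circ.
\end{equation}

\begin{prop}\label{prop:fail}
Let $\p$ be tangent to $\f$, and let $\cY$ be an snc model with $\La\subset\D_\cY$. Denote by $Z$ the set of $w\in\La^\circ$ that lie in an open $n$-dimensional face of $\D_\cY$, and such that $\p$ is not constant on $p_\cY^{-1}(w)$. Then $Z$ is nonempty. If $\p=\f$ on $\La$, then $Z$ is dense in $\La$.
\end{prop}
\begin{proof}
Let $W$ be a wall other than the finitely many hyperplanes of Lemma~\ref{lem:retr}. The function $\delta(v):=\p^\flat(v^1)-\p^\flat(v)$ is continuous on $W$. It is negative at $\vt$, by Proposition~\ref{prop:dip}. So there are points $v\in W\cap\La^\circ$, outside those hyperplanes, with $\delta(v)<0$.

Every such point lies in $Z$. Indeed, convexity in $\gamma$ gives $\p(\iota(v^\gamma))<\p(\iota(v))$ for $0<\gamma\le1$. On the other hand, $p_\cY(\iota(v^\gamma))=\iota(v)$ for small $\gamma$, by~\eqref{equ:fiber} and Lemma~\ref{lem:retr}.

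If $\p=\f$ on $\La$, then $\p^\flat$ is affine on $W$, so $\delta$ is convex. It is nonpositive by Lemma~\ref{lem:approx}, since $v^1\ge v$ on polynomials, with equality on $z_0$. Being negative at $\vt$, it is negative on all of $W\cap\{r<1\}$. Thus $Z$ is dense in $W$, and hence in $\La$.
\end{proof}

\subsection{A potential with smooth density}
The main step in the proof of Theorem~A is the following.

\begin{thm}\label{thm:smooth}
There exists $\p\in\CPSH(\om)$, tangent to $\f$, such that $\MA(\p)$ is carried by $\La^\circ$ and has a smooth, strictly positive density there.
\end{thm}

We begin with a subsolution.

\begin{lem}\label{lem:sub}
There exists $\f'\in\CPSH(\om)$, tangent to $\f$, such that $\f'\ge\f$ and $\MA(\f')$ dominates a positive multiple of Lebesgue measure near each point of $\La^\circ$.
\end{lem}
\begin{proof}
The function $u:=k_0\log|\fm|$ is $\om$-psh. By~\eqref{equ:phi}, it agrees with $\f$ at $w_E$, and $u>\f$ on $\La^\circ$. Let $u_0$ be a potential of a Lebesgue probability measure $\sigma$ on $\La$, with $u_0(w_E)<u(w_E)$. Set
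\[
u_j:=(1-2^{-j})u+2^{-j}u_0,\qquad\f':=\sum_{j\ge1}2^{-j}\max\{\f,u_j\}.
\]
Each function $\max\{\f,u_j\}-\f$ vanishes near $w_E$, and is $O(r)$ on $\La$ uniformly in $j$, by (P2). Hence $\f'$ is tangent to $\f$. By (P3) and (P4),
\[
\MA(\f')\ge\sum_j4^{-jn}\,\mathbf 1_{\{u_j>\f\}}\,\sigma.
\]
As $u_j\to u$, the open sets $\{u_j>\f\}$ cover $\La^\circ$.
\end{proof}

The next lemma rules out concentration of mass at the vertex.

\begin{lem}\label{lem:atom}
If $\p$ is tangent to $\f$ and $\MA(\p)$ is supported in $\La$, then $\MA(\p)$ has no atom at $w_E$.
\end{lem}
\begin{proof}
For $0<s<1$, choose a finite $s^2$-dense set $\Sigma_s$ of rational points in $\La\cap\{r\ge s\}$, and set
\[
\p_s:=\sup\{u\in\CPSH(\om)\mid u\le\p\text{ on }\Sigma_s\}\ge\p.
\]
By (P6), $\MA(\p_s)$ is supported in $\Sigma_s$. By (P2), $\p_s\le\p+O(s^2)$ on $\La\cap\{r\ge s\}$. In particular,
\begin{equation}\label{equ:ring}
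\p_s^\flat\le-k_0-h+o(s)\quad\text{on }\La\cap\{r=s\}.
\end{equation}

We claim that $\delta_s:=\p_s^\flat(\vt)+k_0\ge0$ is $o(s)$ as $s\to0$. Fix $\ell$, and apply Lemma~\ref{lem:extract} to $\p_s$, with $v_0=\vt$. Then $\deg f/m\to k_0-\delta_s\le k_0$. For a boundary component $D$ of $P_\ell$, set $r_D:=r(\ord_D)$ and take $v=(s/r_D)\ord_D$. By~\eqref{equ:ring},
\[
\liminf\frac{\ord_D(f)}m\ge h(\ord_D)+r_D\Big(\frac{\delta_s}s-\eta_s\Big),
\]
where $\eta_s\to0$ as $s\to0$. The divisor $\sum_Dr_DD$ is the pullback of the twelve lines, so it has class $12H$. It follows that
\[
T_\ell-12\Big(\frac{\delta_s}s-\eta_s\Big)H
\]
is psef. Intersecting with the nef class $C_\ell+3H$ and using~\eqref{equ:T}, we get
\[
\limsup_{s\to0}\frac{\delta_s}s\le\frac{k_0}{4(d_\ell+3)}.
\]
Since $\ell$ is arbitrary, the claim follows.

Along each ray, $\p_s^\flat$ is convex and $\f^\flat$ is affine. The claim and~\eqref{equ:ring} thus give $\p_s\le\f+o(s)$ on $\La\cap\{r\le s\}$. Hence $0\le\p_s-\p\le o(s)$ on $\La$, and then on $X^\an$, by (P5).

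Finally, consider the test function
\[
g_s:=\max\{\log|\fb|,(\deg\Phi+s)\log|\fm|\}-(\deg\Phi+s)\log|\fm|\ge0.
\]
It satisfies $g_s^\flat=\max\{s-r,0\}$ on $\La$, so $g_s(w_E)=s/b$ and $g_s=0$ on $\Sigma_s$. By Lemma~\ref{lem:ideal}, $\frac c{\deg\Phi+1}g_s$ is a difference of two functions in $\CPSH(\om)$. By (P3), we conclude that
\[
\frac sb\,\MA(\p)(\{w_E\})\le\int g_s\,(\MA(\p)-\MA(\p_s))=o(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\f'$ be as in Lemma~\ref{lem:sub}. Using a partition of unity, choose nonzero smooth measures $\rho_i\ge0$, $i\ge1$, with compact supports $K_i\subset\La^\circ$, such that:
\begin{itemize}
\item the family $(K_i)$ is locally finite in $\La^\circ$;
\item the diameter of $K_i$ is at most $r_i^2$, where $r_i:=\min_{K_i}r$;
\item $\nu:=\sum_i\rho_i$ has strictly positive density on $\La^\circ$, and $\nu\le\MA(\f')$.
\end{itemize}
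Write $|\rho_i|\le1$ for the mass of $\rho_i$. Fix a countable dense family of rays in $\La^\circ$ issuing from $w_E$. By a diagonal argument, there is a set $I$ of indices such that $r_i\to0$ along $I$, and each of these rays meets $K_i$ for infinitely many $i\in I$. Set
\[
\beta_i:=1+r_i^{-2}\log|\rho_i|^{-1}\quad(i\in I),\qquad\beta_i:=1\quad(i\notin I).
\]
For $j\ge1$, put $\beta_{ij}:=\beta_i$ if $i\le j$, and $\beta_{ij}:=1$ otherwise. For a continuous function $u$, define
\[
M_j(u):=\sum_i\exp\Big(\beta_{ij}\min_{K_i}(u-\f')\Big)\rho_i.
\]

We first solve the equation $\MA(\p_j)=M_j(\p_j)$. Each probability measure $\mu$ on $\La$ has a unique potential $\p_\mu$ such that $M_j(\p_\mu)$ has mass one. The map $\mu\mapsto M_j(\p_\mu)$ is weakly continuous, by Lemma~\ref{lem:cpt} and because $(\beta_{ij})_i$ is bounded. It has a fixed point by Schauder's theorem, and this provides $\p_j$.

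We claim that $\p_j\ge\f'$ on $\La$. Set $\Omega:=\{\p_j<\f'\}$. Whenever $K_i$ meets $\Omega$, the coefficient of $\rho_i$ in $M_j(\p_j)$ is less than one. If $\nu(\Omega)>0$, we would get
\[
\int_\Omega\MA(\p_j)<\nu(\Omega)\le\int_\Omega\MA(\f'),
\]
against (P4). So $\nu(\Omega)=0$, and the open set $\Omega$ misses $\La$.

Since $M_j(\p_j)$ has mass one, we also have
\begin{equation}\label{equ:upper}
\min_{K_i}(\p_j-\f')\le\beta_{ij}^{-1}\log|\rho_i|^{-1}.
\end{equation}
By (P2), the $\p_j$ are thus uniformly bounded on $\La$. By Lemma~\ref{lem:cpt}, a subsequence converges uniformly to some $\p\in\CPSH(\om)$, and $\MA(\p)$ is supported in $\La$.

Next we show that $\p$ is tangent to $\f$. For $i\in I$, the bound~\eqref{equ:upper} and (P2) give $0\le\p-\f'\le Cr_i^2$ on $K_i$, with $C$ independent of $i$. In particular, $\p(w_E)=\f(w_E)$. The functions
\[
v\mapsto t^{-1}(\p^\flat-\f^\flat)(tv)
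\]
on $\La\cap\{r=1\}$ are equi-Lipschitz. They converge as $t\to0$, by convexity along rays, and so they converge uniformly. The limit vanishes on our dense family of rays, since $\f'$ is tangent to $\f$. Hence it vanishes identically.

A given neighborhood of $w_E$ contains $K_i$ for all but finitely many $i\in I$, and $\beta_{ij}=1$ for $i\notin I$. By dominated convergence,
\[
\MA(\p)=\sum_i\exp\Big(\beta_i\min_{K_i}(\p-\f')\Big)\rho_i\quad\text{on }\La\setminus\{w_E\}.
\]
The right-hand side is carried by $\La^\circ$, where it is a locally finite sum with smooth positive density. By Lemma~\ref{lem:atom}, there is no mass at $w_E$.
\end{proof}

\subsection{Proof of Theorem~A}
For (i), let $\p_1$ be the function of Theorem~\ref{thm:smooth}, and apply Proposition~\ref{prop:fail}.

For (ii), exhaust the rational points of $\La$ by finite sets $\Sigma_j$, and consider the envelopes $\sup\{u\in\CPSH(\om)\mid u\le\f\text{ on }\Sigma_j\}$. By (P6), they are potentials of measures on $\La$. By (P2), they converge to $\f$ on $\La$. Lemma~\ref{lem:cpt} yields a potential $\p_2$ of a measure on $\La$, with $\p_2=\f$ on $\La$. We conclude by the last part of Proposition~\ref{prop:fail}.

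Finally, a function invariant under retraction factors through $p_\cY$ for all sufficiently high $\cY$. So neither $\p_1$ nor $\p_2$ is invariant.\qed

\section{Green's functions with dense center}\label{sec:green}

In this section we work over $\C$. By~\S\ref{sec:base}, Theorem~C is a consequence of the next result.

\begin{thm}\label{thm:class}
Let $(Y,L)$ be as in Theorem~C. There are a smooth birational model $\pi\colon Y'\to Y$, an effective $\Q$-divisor $D$ on $Y'$, and $\la_1\in\R_{>0}$ such that $\alpha:=\pi^\star L-\la_1D$ is psef and $\B_-(\alpha)$ is Zariski dense.
\end{thm}

Indeed, $\alpha$ is then not big, so $\la_1$ is the psef threshold. We first treat one particular threefold.

\begin{prop}\label{prop:three}
There are a smooth birational model $M$ of $\P^2\times\P^1$, an effective divisor $D_0$ on $M$, and $\la_0>0$ with the following properties, where $H$ and $F$ denote the pullbacks of $\cO(1)$ from the two factors:
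\begin{itemize}
\item[(i)] $H-\la_0D_0+aF$ is psef for $a\gg0$;
\item[(ii)] $H-\la_0D_0$ is negative on irreducible curves $C_j$ that lie in distinct fibers of $M\to\P^1$ and satisfy $H\cdot C_j\to\infty$.
\end{itemize}
\end{prop}

By (ii), any infinite subfamily of the $C_j$ has Zariski dense union.

\subsection{Ten points on a cuspidal cubic}
The material of this subsection is classical, see~\cite{Har,McM}; we need it in explicit form. Parametrize the smooth locus of a cuspidal cubic $\Gamma$ by $p(u)=[u:u^3:1]$. Forms of degree $d$ restrict to the polynomials in $u$ of degree at most $3d$ without a term in $u^{3d-1}$.

For $s=(s_1,\dots,s_{10})$, let $S_s$ be obtained from $\P^2$ by successively blowing up the points $p(s_i)$ on the strict transform of $\Gamma$. Its Picard lattice has the usual basis $H,E_1,\dots,E_{10}$, and $\Gamma=3H-\sum E_i$. A \emph{root} is a vector of square $-2$ in $\Gamma^\perp$. Let $G$ be the group generated by the permutations of the $E_i$ and the reflection $\sigma$ in $H-E_1-E_2-E_3$. This is the Weyl group of type $E_{10}$. It acts transitively on roots~\cite[Proposition~5.10]{Kac}, and so contains all reflections in roots.

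Define a linear form on $\Gamma^\perp$ by
\[
\chi_s\Big(dH-\sum m_iE_i\Big):=\sum m_is_i.
\]
It vanishes on the class of any curve disjoint from $\Gamma$.

Suppose that the $s_i$ are distinct and that $\varsigma:=(s_1+s_2+s_3)/3\ne0$. For $i=0,1,3$, there is a unique conic $Q_i$ restricting to $(u-s_1)(u-s_2)(u-s_3)(u+\varsigma)^i$. Its coefficients are polynomials of degree at most $6$ in $s$. The quadratic transformation $[Q_1:Q_3:Q_0]$ sends $p(u)$ to $p(u+\varsigma)$. It induces an isomorphism $S_s\to S_{s'}$ preserving $\Gamma$, where
\[
s_i'=s_i-2\varsigma\quad(i\le3),\qquad s_i'=s_i+\varsigma\quad(i\ge4).
\]
This isomorphism acts on the lattice by $\sigma$, and $\chi_{s'}=\chi_s\circ\sigma$. We call it, as well as any permutation of the points, a \emph{move}. Moves are linear in $s$.

\begin{lem}\label{lem:root}
If $\chi_s$ vanishes on a root, then $S_s$ contains a $(-2)$-curve disjoint from $\Gamma$.
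\end{lem}
\begin{proof}
Suppose there is no such curve. Then the $s_i$ are distinct and $\varsigma\ne0$, so all moves are defined, and the resulting surfaces again contain no such curve. After any sequence of moves we thus have $s_1\ne s_2$. This means that $\chi_s$ has no zero on the $G$-orbit of $E_1-E_2$, which is the set of all roots.
\end{proof}

\subsection{A quadratic eigenvector}
Set $A:=H+3\Gamma=10H-3\sum E_i$ and $\rho_0:=E_1-E_2$. These are orthogonal vectors in $\Gamma^\perp$, of squares $10$ and $-2$. Hence
\[
\theta^\pm:=A\pm\sqrt5\,\rho_0
\]
are isotropic, and $H=\frac12(\theta^++\theta^-)-3\Gamma$. Write $(9+4\sqrt5)^j=b_j+a_j\sqrt5$. Then $\rho_j:=a_jA+b_j\rho_0$ is a root, and
\begin{equation}\label{equ:roots}
H\cdot\rho_j=10a_j\to\infty,\qquad\theta^+\cdot\rho_j=-2\sqrt5\,(9-4\sqrt5)^j<0.
\end{equation}
Since $|\rho_0\cdot\rho_1|>2$, the product of the reflections in $\rho_0$ and $\rho_1$, taken in a suitable order, is an element $g\in G$ with $g\theta^\pm=q^{\pm1}\theta^\pm$ for some $q>1$. As $g$ fixes $\Gamma$, we have $q^{-j}g^jH\to\frac12\theta^+$. Finally,
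\begin{equation}\label{equ:line}
\theta^++(2\sqrt5-3)\Gamma=(6\sqrt5+1)(H-\la_0D_0),
\end{equation}
where
\[
D_0:=E_1+3E_2+2(E_3+\dots+E_{10}),\qquad\la_0:=\frac{\sqrt5}{6\sqrt5+1}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $s(t)=s^0+ts^1$, where the twenty coordinates of $s^0,s^1\in\C^{10}$ are algebraically independent over $\Q$. Let $M$ be a smooth model dominating $\P^2\times\P^1$ that coincides, over a dense open subset of $\P^1$, with the blowup of the ten sections $t\mapsto p(s_i(t))$. We denote by $E_i$ the closures of the exceptional divisors. The classes above then make sense on $M$, and $\Gamma$ is effective.

Over $\C(t)$, the form $\chi_{s(t)}$ vanishes on no root. So every sequence of moves is defined, and leads to parameters that are affine functions of $t$. Write $g$ as a word in the generators of $G$, and perform the corresponding moves $j$ times. Pull back a general line with constant coefficients, one move at a time. We obtain irreducible curves of self-intersection one, the last of which has class $g^jH$.

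Describe the plane image of each of these curves by a primitive equation over $\C[t]$. If this equation has degree $d$ in the plane variables, then a quadratic move raises its degree in $t$ by at most $6d$. The degrees $d$ that occur have sum $O(q^j)$. So the last equation has degree $e_j=O(q^j)$ in $t$, and $g^jH+e_jF$ is effective on $M$. Dividing by $q^j$, we see that $\theta^++aF$ is psef for $a\gg0$. Together with~\eqref{equ:line}, this proves (i).

For $j\ge1$, let $t_j$ be the zero of $t\mapsto\chi_{s(t)}(\rho_j)$. If $\chi_{s(t_j)}$ vanishes on a root $\rho$, then
\[
\chi_{s^0}(\rho)\chi_{s^1}(\rho_j)=\chi_{s^1}(\rho)\chi_{s^0}(\rho_j).
\]
By algebraic independence, this forces $\rho=\pm\rho_j$. In particular, the $t_j$ are distinct, and the fiber of $M$ over $t_j$ is $S_{s(t_j)}$ for $j\gg0$. By Lemma~\ref{lem:root}, this fiber contains a $(-2)$-curve $C_j$ of class $\pm\rho_j$. The sign is positive, since $H\cdot C_j\ge0$. Now (ii) follows from~\eqref{equ:roots} and~\eqref{equ:line}.
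\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
We may assume that $L$ is very ample. Five general sections $x_0,x_1,x_2,t_0,t_1$ of $L$ define a rational map $Y\dashrightarrow\P^2\times\P^1$. Let $V\subset Y$ be a general threefold cut out by members of $|L|$. On $V$, the $x_i$ have finitely many common zeros, none of which lies on $\{t_0=t_1=0\}$. So they map a general member of the pencil finitely onto $\P^2$. Hence $V\dashrightarrow\P^2\times\P^1$ is dominant and generically finite.

Choose a smooth model $\pi\colon Y'\to Y$ on which this map lifts to a morphism $f\colon Y'\to M$. Then
\[
\pi^\star L=f^\star H+Z=f^\star F+B,
\]
where $Z$ and $B$ are the effective base divisors of the two linear systems. For $\e\in\Q_{>0}$, set $D:=B+\e f^\star D_0$, and define $\la_1\in(0,1)$ by $\la_1/(1-\la_1)=\la_0/\e$. Then
\[
\alpha=\pi^\star L-\la_1D=(1-\la_1)\Big(f^\star\big(H-\la_0D_0+\tfrac{\la_0}\e F\big)+Z\Big).
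\]
By Proposition~\ref{prop:three}~(i), this class is psef when $\e$ is small.

Let $V'\subset Y'$ be the strict transform of $V$. The intersection $Z\cap V'$ lies over finitely many points of $\P^1$. So for $j\gg0$, any curve in $V'$ that maps onto $C_j$ is disjoint from $Z$, and $\alpha$ is negative on it. These curves are Zariski dense in $V'$, because $V'\to M$ is surjective and generically finite. Thus the closure of $\B_-(\alpha)$ contains $V'$ for general $V$, and hence equals $Y'$.\qed

\section{Measures with finite support}\label{sec:finite}

\subsection{Proof of Theorem~B}
We return to the setting of~\S\ref{sec:hom}, with $n\ge3$. Apply Theorem~\ref{thm:class} to $E=\P^n$ and $L=\cO(1)$, and set $\Sigma:=\Sigma_D$. With $c$ as in Lemma~\ref{lem:ideal}, define
\[
\p:=\sup\{u\in\CPSH(\om)\mid u\le0,\ u^\flat\le-c\text{ on }\Sigma\}.
\]
By (P1), the condition $u\le0$ can be tested at the vertices of $\D_\cX$. By (P6), $\p$ is thus the potential of a measure supported in a finite set of divisorial points.

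Set $k:=-\p^\flat(\vt)\ge0$. For rational $\la\in(0,\la_1)$, the class $\pi^\star L-\la D$ is big. So there is a homogeneous polynomial $f$ of some degree $d>0$, with $N:=(1+\la)d$ an integer, such that $v(f)\ge\la d$ for all $v\in\Sigma$. By Lemma~\ref{lem:ideal}, the function $\frac cN\log|(f)+\fm^N|$ competes in the definition of $\p$. Hence $k\le c/(1+\la)$, and letting $\la\to\la_1$ gives
\[
c-k\ge\la_1k.
\]

Suppose that $\p=\p\circ p_\cY$. We may assume that $\cY$ dominates the blowup of $x$. It is isomorphic to this blowup near the generic point of $E$. For all closed points $p$ in a dense open subset of $E$, we therefore have $p_\cY(\iota(\ord_p))=w_E$, and $\p^\flat(\ord_p)=\p^\flat(\vt)$. Since $\B_-(\alpha)$ is Zariski dense, we can choose such a point with $z_0(p)\ne0$, over which $\pi$ is an isomorphism, and which lies in $\B_-(\alpha)$.

Lemma~\ref{lem:extract}, applied with $v_0=\ord_p$, provides homogeneous polynomials $f$ with
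\[
\frac{\deg f}m\to k,\qquad\frac{\ord_p(f)}m\to0,\qquad\liminf\frac{v(f)}m\ge c-k\quad(v\in\Sigma).
\]
As $v(f)=O(\deg f)$, we must have $k>0$. Thus $\liminf v(f)/\deg f\ge\la_1$ for $v\in\Sigma$. This gives effective $\R$-divisors
\[
(\deg f)^{-1}\pi^\star\dv(f)-(\la_1-o(1))D
\]
whose classes tend to $\alpha$, and whose multiplicities at $p$ tend to zero. By~\S\ref{sec:base}, this contradicts $p\in\B_-(\alpha)$.\qed

\subsection{Two remaining cases}
The constructions above do not decide the following.

\begin{qst}
On a surface, is the potential of a measure with finite support in a dual complex invariant under retraction?
\end{qst}

\begin{qst}
Can the density in Theorem~A~(i) be taken bounded away from $0$ and $\infty$?
\end{qst}

\end{document}
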